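# Wavenumber-explicit convergence rates of fully discrete curved boundary element methods for the 3D Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove wavenumber-explicit error estimates for boundary element methods in three-dimensional sound-soft scattering. They account together for the basis functions, the approximate surface, and the quadrature, and they hold for every smooth obstacle. For nontrapping obstacles, they show that Galerkin and collocation methods have no pollution effect, even with flat triangles, piecewise constants, and fixed quadrature rules. For trapping obstacles, we determine how much the geometric error is amplified and prove a matching lower bound. The main tool is a Strang lemma in which the continuity constant does not appear.

## 1. Introduction

Boundary element methods are a standard tool for computing time-harmonic scattering. They are normally run with a fixed number of elements per wavelength, in the belief that this controls the error however large the wavenumber $k$ is [17]. A method for which this fails is said to suffer from the *pollution effect*. Our aim is to decide this question for sound-soft scattering, for the method as it is implemented in three dimensions.

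An implementation makes three approximations on a mesh of size $h$: (i) the density is a piecewise polynomial of degree $m\ge0$, (ii) the surface is replaced by triangles of degree $\ell\ge1$, and (iii) the matrix is computed by quadrature. For fixed $k$, their effect has been analyzed since Nédélec [20]; see [8, 21]. The dependence on $k$ has mostly been studied for (i) alone [9, 12, 16]. In that setting, Galkowski and Spence [11] proved that there is no pollution for nontrapping obstacles, and Galkowski, Rachh, and Spence [10] showed that trapping does cause pollution. The results of [10] on collocation and quadrature are two-dimensional.

Faria, Marchand, and Montanelli [8] added (ii), for analytic convex obstacles with positive curvature. For flat triangles, their condition requires about $k^{14/3}$ unknowns, while their experiments with curved elements show no pollution. They name as a central open problem a $k$-explicit Strang lemma that is free of the continuity constant. For finite elements, the geometric error was studied in [3].

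In this paper, we prove such a lemma and use it to treat (i), (ii), and (iii) for the combined field integral equation (CFIE) on any smooth obstacle. Let $\rho=\rho(k)\ge1$ be the normalized norm of the exterior Dirichlet-to-Neumann map, which is bounded for nontrapping obstacles. Let $\kappa$ be the quadrature error defined in (2.6), and set
$$\theta=(kh)^{2m+2}+kh^{\ell+1}+\kappa. \tag{1.1}$$
We show that the Galerkin method is stable as soon as $\rho\theta$ is small. For plane waves and point sources, the normal derivative $kq$ of the total field and the far-field pattern $u^\infty$ then satisfy
$$\|q-q_h\|_0\le c\left((kh)^{m+1}+h^\ell+\rho\theta\right)\|q\|_0,\qquad \|u^\infty-u^\infty_h\|_{L^2(\mathbb S^2)}\le c\,\rho^{1/2}\theta\,\|q\|_0, \tag{1.2}$$
with $c$ independent of $k$ and $h$. No assumption is made on the growth of $\rho$. We draw attention to three results.

- For nontrapping obstacles, $O(k^2)$ unknowns and $O(1)$ kernel evaluations per matrix entry give a prescribed accuracy, uniformly in $k$ (Corollary 4.7). This includes centroid collocation on flat triangles.
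- Collocation of any degree is stable and convergent on any smooth obstacle under an explicit condition (Theorem 4.8).
- The term $\rho kh^{\ell+1}$ cannot be improved. When it dominates $\rho\theta$, a relative error of size $\min(1,\rho kh^{\ell+1})$ does occur (Theorem 4.9).

To our knowledge, these are the first pollution-free estimates for boundary elements on an approximate surface, and the first in 3D for piecewise polynomial collocation or fixed-order quadrature. Table 1 compares them with earlier work.

**Table 1.** *Sufficient mesh conditions for the CFIE with operator $A$. One has $\|A^{-1}\|\le c\rho$. The results of [10, 11] also give quasi-optimality, which concerns the exact surface and is not pursued here.*

| Result | Obstacle | Surface | Integrals | Quantity that must be small |
|---|---|---|---|---|
| Galerkin [11] | nontrapping | exact | exact | $kh$ |
| Galerkin [10] | $\Vert A^{-1}\Vert\le ck^N$ | exact | exact | $\Vert A^{-1}\Vert(kh)^{2m+2}$ |
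| 2D collocation [10] | $\Vert A^{-1}\Vert\le ck^N$ | exact | exact | $\Vert A^{-1}\Vert(kh)^{m+1}$ |
| Galerkin [8] | analytic, convex, curved | degree $\ell$ | exact | $k^{1/3}(kh)^{m+1}+k^{7/3}h^\ell$ |
| Galerkin, Thm. 4.5 | any smooth | degree $\ell$ | quadrature | $\rho\theta$ |
| Collocation, Thm. 4.8 | any smooth | degree $\ell$ | exact | $\rho((kh)^{m+1}+h^\ell)$ |
| Both, Cor. 4.7 | nontrapping | degree $\ell$ | fixed rules | $kh$ |

The proof splits the kernel at a fraction of a wavelength. Such splittings go back to Ewald [7], and frequency splittings underlie the $k$-explicit analyses in [10, 11, 16, 19]. What is new here is to leave the long-range part untouched, and to express all three approximations as one perturbation of an effective potential near the boundary. We also use the Sherman–Morrison–Woodbury identity, the known link between the CFIE and the interior impedance problem [2], and a discrete form of Hadamard's domain derivative [15].

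We write $\|\cdot\|_j$ for the $H^j$-norm on the boundary and $\langle\cdot,\cdot\rangle$ for the *bilinear* $L^2$ pairing. Primes denote transposes. Constants $c>0$ depend on the obstacle, the degrees, the reference quadrature rules, and the other parameters fixed in Section 2, but never on $k$ or $h$. We write $c_0$ for a sufficiently small such constant.

## 2. Boundary integral operators and discretization

### 2.1. Solving the Helmholtz equation with integral operators

Let $\Omega\subset\mathbb R^3$ be a bounded open set with connected exterior, smooth boundary $\Gamma$, and outward normal $n$. Fix $k_0>0$ and let $k\ge k_0$. An *incident field* is a function $F\in C^\infty(\mathbb R^3)$ with $\Delta F+k^2F=0$ in $\Omega$. A point source is one, after modification near its pole.

**Problem 2.1 (Helmholtz equation).** Find the radiating solution $u$ of $\Delta u+k^2u=0$ in $\mathbb R^3\setminus\overline\Omega$ with $u=F$ on $\Gamma$.

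The total field is $F-u$. Let $u_b$ be the radiating solution with Dirichlet data $b$, and set $\Lambda b=\partial_nu_b$. We define
$$\rho=1+\sup_{b\ne0}\frac{\|\Lambda b\|_0}{(\|\nabla_\Gamma b\|_0^2+k^2\|b\|_0^2)^{1/2}}. \tag{2.1}$$
If $\Omega$ is nontrapping, then $\rho\le c$ [1, Thm. 1.4]. Under strong trapping, $\rho$ can grow faster than any power of $k$ along a sequence; see [10, §1.2].

Let $G(x)=e^{ik|x|}/(4\pi|x|)$. Let $\mathcal S,\mathcal D$ be the single- and double-layer potentials and $S,D$ the corresponding boundary operators. Fix $0<\eta_0\le\eta_1$, take $\eta_0k\le\eta\le\eta_1k$, and set $A=I/2+D-i\eta S$. The kernel of $A-I/2$ is $K(x,y)=(\partial_{n(y)}-i\eta)G(x-y)$.

**Problem 2.2 (Indirect and direct CFIE).** Find $p,q\in L^2(\Gamma)$ such that
$$Ap=F,\qquad A'q=k^{-1}(\partial_n-i\eta)F\qquad\text{on }\Gamma.$$

The operator $A$ is invertible, $q=k^{-1}\partial_n(F-u)$, and
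$$u=(\mathcal D-i\eta\mathcal S)p=k\mathcal Sq\ \text{ outside }\Omega,\qquad F=k\mathcal Sq\ \text{ in }\Omega; \tag{2.2}$$
see [2, §2].

### 2.2. Surface discretization

Fix $r_0>0$ smaller than half the reach of $\Gamma$. The surface $\Gamma_h$ is a conforming union of triangles $\tau=\chi_\tau(\hat\tau)$, where $\hat\tau$ is the reference triangle and $\chi_\tau$ is a polynomial map of degree at most $\ell$. We assume that
$$|\partial^\alpha\chi_\tau|\le ch^{|\alpha|}\quad(|\alpha|\ge1),\qquad|\chi_\tau(\hat x)-\chi_\tau(\hat y)|\ge c^{-1}h|\hat x-\hat y|. \tag{2.3}$$
We also assume that $\Gamma_h=\{x_h=x+g(x)n(x):x\in\Gamma\}$, where $g$ is continuous and, on each element,
$$|\nabla_\Gamma^jg|\le ch^{\ell+1-j},\qquad j=0,1,2. \tag{2.4}$$
These are the usual properties of Lagrange interpolants of $\Gamma$ on shape-regular, quasi-uniform meshes [5, 20, 21].

We identify elements and densities on $\Gamma_h$ with their lifts to $\Gamma$. The Jacobian of $x\mapsto x_h$ is $J$, the element normal is $n_h$, and $K_h$ is the kernel $K$ formed with $x_h$, $y_h$, and $n_h$.

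### 2.3. Finite element spaces and quadrature

The space $V_h$ consists of the functions $v$ with $v\circ\chi_\tau\in\mathbb P_m$ for all $\tau$. If $m\ge1$, we may also require continuity.

A *rule of order* $\nu\ge2$ is a bounded bilinear form $\hat Q$ on $C(\hat\tau)\times\mathbb P_m$ such that $\hat Q(\varphi,v)=\int_{\hat\tau}\varphi v$ for $\varphi\in\mathbb P_{\nu-1}$. Any quadrature formula that is exact in degree $m+\nu-1$ gives such a rule. On an element, we set $Q_\tau(\varphi,v)=\hat Q(j_\tau\,\varphi\circ\chi_\tau,v\circ\chi_\tau)$, where $j_\tau$ is the area element of $\chi_\tau$.

Choose two rules $Q^1,Q^2$ of order $\nu$ and a distance $d$ with $h\le d\le1/k$. A pair $(\tau,\tau')$ is *near* if $\operatorname{dist}(\tau,\tau')<d$, and *far* otherwise. Define $A_h:V_h\to V_h$ by
$$\langle A_hp,q\rangle=\frac12\int_{\Gamma_h}pq+\sum_{\rm near}\int_\tau\!\int_{\tau'}K_h(x,y)p(y)q(x)+\sum_{\rm far}Q^1_\tau\big(x\mapsto Q^2_{\tau'}(K_h(x,\cdot),p),\,q\big)+\langle E_hp,q\rangle. \tag{2.5}$$
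The arbitrary operator $E_h$ collects all remaining errors, such as those in the near integrals. We set
$$\kappa=kd\,(h/d)^\nu+\|E_h\|_{L^2\to L^2}, \tag{2.6}$$
and omit the first term if both rules are exact integration.

**Problem 2.3 (Perturbed Galerkin approximation problem).** Find $p_h,q_h\in V_h$ such that, for all $v\in V_h$,
$$\langle A_hp_h,v\rangle=\sum_\tau Q^1_\tau(F,v),\qquad\langle A_hv,q_h\rangle=\frac1k\sum_\tau Q^2_\tau\big((\partial_{n_h}-i\eta)F,v\big).$$
The computed field is $u_h(x)=\sum_\tau Q^2_\tau(K_h(x,\cdot),p_h)$.

**Example 2.4.**

(a) *High-order quadrature.* If $d=1/k$ and $E_h=0$, then $\kappa=(kh)^\nu$.

(b) *Fixed rules.* Take $d=h$. Use a formula that is exact in degree $\max(2m,m+1)$ for the far pairs and the identity term. Replace each near integral by a sum with boundedly many terms, bounded reference weights, and nodes satisfying $|x-y|\ge c^{-1}h$. The Sauter–Schwab rules [21, Chap. 5] of any fixed order are of this type.

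(c) *Collocation.* Take $d=h$ and $V_h$ discontinuous. Let $\hat I$ interpolate onto $\mathbb P_m$ at unisolvent nodes in the interior of $\hat\tau$ (the centroid if $m=0$). Then $\hat Q^1(\varphi,v)=\int_{\hat\tau}(\hat I\varphi)v$ is a rule of order $\max(m+1,2)$. If it is also used for the identity term and the outer near integrals, then the first equation of Problem 2.3 is collocation at the nodes. The inner integrals may be exact or computed as in (b). Exchanging $Q^1$ and $Q^2$ gives collocation for the direct equation.

### 2.4. Methodology

**Rescaling.** We dilate space by $k$. Write $\Sigma=k\Gamma$, $\Sigma_h=k\Gamma_h$, and $\Omega^\pm$ for the exterior and interior of $\Sigma$. The wavenumber becomes $1$, and we keep the letters $\eta$ and $g$ for $\eta/k$ and $kg$. The densities, the operators $A$ and $A_h$, and ratios of $L^2$-norms are unchanged, and $\rho=1+\|\Lambda\|_{H^1(\Sigma)\to L^2(\Sigma)}$. Only the statements of Theorems 4.5–4.9 use the original variables.

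The curvature of $\Sigma$ and its derivatives are $O(1/k)$, so trace and embedding constants are uniform in $k$. We use normal coordinates $(x,t)\mapsto x+tn(x)$, and set $\mathcal N_r=\{|t|<r\}$ and $\mathcal N_r^\pm=\mathcal N_r\cap\Omega^\pm$. Let
$$\mathsf h=kh,\qquad\mathsf d=kd,\qquad\epsilon=h^\ell,\qquad\delta=kh^{\ell+1}=\epsilon\mathsf h,\qquad\sigma=\mathsf h^{m+1}+\epsilon+\kappa.$$
Then $|g|\le c\delta$, $|\nabla g|\le c\epsilon$, and $|\nabla^2g|\le c\epsilon/\mathsf h$. Since $\ell\ge1$ and $\mathsf h\le1$,
$$\delta\le\epsilon\le c\mathsf h,\qquad\epsilon^2\le c\delta/k,\qquad\epsilon^2+\delta^{3/2}\le c\epsilon\delta^{1/2}\le ck^{-1/2}\delta. \tag{2.7}$$

**Splitting.** Fix $\psi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $0<8a\le\min(1,r_0k_0)$, set $G_0=\psi(|x|/a)G$ and $G_1=G-G_0$. The function $\phi=-(\Delta+1)G_1$ is smooth, radial, and supported in $|x|<a$. We have
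$$G_1=G*\phi,\qquad v-\phi*v=-G_0*(\Delta+1)v \tag{2.8}$$
for every distribution $v$. The first identity holds because both sides are radiating and have the same source.

We split $K=K_0+K_1$ and $K_h=K_{0,h}+K_{1,h}$ accordingly, and set $A_0=I/2+K_0$. On $\Sigma$ we have $|K_0(x,y)|\le c|x-y|^{-1}$ with $c$ independent of $a$, so $\|K_0\|\le ca$ by the Schur test. We fix $a$ so small that $\|K_0\|\le1/4$. Then
$$\operatorname{Re}\langle A_0p,\bar p\rangle\ge\tfrac14\|p\|_0^2. \tag{2.9}$$

**The effective potential.** Let $X=H^s(\mathcal N_a)$ with $s=m+\nu+5$. Elements of its dual $X'$ are distributions supported in $\overline{\mathcal N_a}$. Define
$$\gamma w=w|_\Sigma,\qquad\beta w=(\partial_n-i\eta)w|_\Sigma,\qquad R\mu=(G_1*\mu)|_{\mathcal N_a}.$$
The operator $R:X'\to X$ is symmetric. Also $\mathcal S=G*\gamma'$ and $\mathcal D-i\eta\mathcal S=G*\beta'$.

Define $\gamma_h,\beta_h:X\to V_h$ by $\langle\gamma_hw,v\rangle=\sum Q^1_\tau(w,v)$ and $\langle\beta_hw,v\rangle=\sum Q^2_\tau((\partial_{n_h}-i\eta)w,v)$. Then
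$$A=A_0+\gamma R\beta',\qquad A_h=A_{0,h}+\gamma_hR\beta_h', \tag{2.10}$$
where the second formula defines $A_{0,h}$. Since $\gamma_hR\beta_h'$ is the product rule applied to $K_{1,h}$ on all pairs, $A_{0,h}$ has no long-range part. The same operator $R$ appears in both formulas. We set
$$W=\beta'A_0^{-1}\gamma,\qquad W_h=\beta_h'A_{0,h}^{-1}\gamma_h,\qquad T=R-R\beta'A^{-1}\gamma R. \tag{2.11}$$
The exact and discrete equations are equivalent to Lippmann–Schwinger equations with the potentials $W,W_h:X\to X'$.

### 2.5. Summary of the theoretical results

Our Strang lemma (Lemma A.1) gives stability and an error bound when $\|T\|\,\|W_h-W\|\le1/2$. It involves neither $\|A\|$ nor $\|R\|$, both of which grow with $k$. Section 3 proves that $\|W_h-W\|\le c\theta$. This is a local estimate, in which trapping plays no role. Section 4.1 proves that $\|T\|\le c\rho$, an estimate in which the mesh plays no role. The rest of Section 4 combines the two.

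## 3. Convergence rates for the short-range equation

Throughout this section, $\mathsf h+\kappa\le c_0$.

**Problem 3.1 (Short-range equations).** Given $w,z\in X$, find $p,q\in L^2(\Sigma)$ and $p_h,q_h\in V_h$ such that
$$A_0p=\gamma w,\qquad A_0'q=\beta z,\qquad A_{0,h}p_h=\gamma_hw,\qquad A_{0,h}'q_h=\beta_hz.$$

By (F3) in Appendix A, $\|p\|_{m+3}\le c\|w\|_X$ and $\|q\|_{m+3}\le c\|z\|_X$. A tilde denotes exact integration on $\Sigma_h$:
$$\tilde\gamma w=J\,w(x_h),\qquad\tilde\beta z=J\,(\partial_{n_h}-i\eta)z(x_h),\qquad\tilde A_0=\tfrac12J+JK_{0,h}J.$$
We use the norm $\|v\|_*^2=\sum_\tau\mathsf h^2\sup_\tau|v|^2$ and the Lagrange interpolant $I_h$; see Lemma B.2.

### 3.1. Consistency

**Lemma 3.2 (Consistency of the geometry).** For all bounded $p,q$ and all $w\in X$,
$$|\langle(\tilde A_0-A_0)p,q\rangle|\le c\epsilon\|p\|_*\|q\|_*,\qquad\|(\tilde\gamma-\gamma)w\|_0\le c\delta\|w\|_X,\qquad\|(\tilde\beta-\beta)w\|_0\le c\epsilon\|w\|_X.$$

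*Proof.* The last two bounds follow from Lemma B.1(i) and the mean value theorem along normals. For the first, since $|J-1|\le c\delta$, it is enough to estimate $K_{0,h}-K_0$.

Let $r=|x-y|$ and $r_h=|x_h-y_h|$, and let $N=(x-y)\cdot n(y)$ and $N_h=(x_h-y_h)\cdot n_h(y)$. With $\Theta(r)=-G_0'(r)/r=(4\pi r^3)^{-1}+O(r^{-2})$, we have $K_0=\Theta(r)N-i\eta G_0(r)$. Lemma B.1(ii) and $|N|\le cr^2$ give
$$K_{0,h}-K_0=\Theta(r_h)(N_h-N)+O(\epsilon/r),$$
and this kernel vanishes for $r\ge2a$. By Lemma B.1(iii) and (2.7),
$$K_{0,h}-K_0=\mathbf 1_{\mathsf h<r<2a}\frac{(x-y)\cdot(n_h-n)(y)}{4\pi r^3}+\mathcal R,\qquad|\mathcal R|\le c\epsilon\begin{cases}r^{-1}+\mathsf hr^{-3},&\mathsf h<r<2a,\\(\mathsf hr)^{-1},&r\le\mathsf h,\text{ same element},\\r^{-2},&r\le\mathsf h,\text{ different elements}.\end{cases} \tag{3.1}$$
The first term is a truncated Riesz transform applied to $(n_h-n)p$, so it has norm at most $c\epsilon$ by (F2). The Schur test bounds the first two cases of $\mathcal R$ by $c\epsilon$. The third case involves boundedly many neighbors of each element. By Lemma B.2, each such pair contributes at most $c\epsilon\mathsf h^2\sup_{\tau'}|p|\sup_\tau|q|$. ∎

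**Lemma 3.3 (Consistency of the quadrature).** For all $p,q\in V_h$ and $w\in X$,
$$|\langle(A_{0,h}-\tilde A_0)p,q\rangle|\le c\kappa\|p\|_0\|q\|_0,\qquad|\langle(\gamma_h-\tilde\gamma)w,q\rangle|+|\langle(\beta_h-\tilde\beta)w,q\rangle|\le c\kappa\|w\|_X\|q\|_0.$$

*Proof.* By Taylor's theorem, the error of $\hat Q(\varphi,v)$ is at most $c\max_{|\alpha|=\nu}\|\partial^\alpha\varphi\|_\infty\|v\|_\infty$. With (2.3) and Lemma B.2, this gives the second bound with $\mathsf h^\nu\le\mathsf d(\mathsf h/\mathsf d)^\nu$ in place of $\kappa$.

The difference $A_{0,h}-\tilde A_0$ consists of $E_h$, the error of the product rule for $K_{0,h}$ on far pairs, and minus its error for $K_{1,h}$ on near pairs. We estimate these errors one variable at a time. By Lemma B.1(v), a far pair at distance $r$ contributes at most
$$c\,\mathsf h^2r^{-1}(\mathsf h/r)^\nu\|p\|_{L^2(\tau')}\|q\|_{L^2(\tau)},$$
and nothing if $r\ge a$. Summing the coefficients over $\tau$ or over $\tau'$ gives at most $c\int_{\mathsf d}^\infty(\mathsf h/r)^\nu dr\le c\,\mathsf d(\mathsf h/\mathsf d)^\nu$. Since $G_1$ is a fixed smooth function, a near pair has a coefficient of at most $c\mathsf h^{2+\nu}$, and these sum to at most $c\,\mathsf d^2\mathsf h^\nu$. The Schur test concludes the proof. ∎

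### 3.2. Error estimates

**Theorem 3.4 (Intrinsic norm).** The operators $A_{0,h}^{-1}$, $\gamma_h$, and $\beta_h$ have norm at most $c$, and the solutions of Problem 3.1 satisfy
$$\|p-p_h\|_0\le c\sigma\|w\|_X,\qquad\|q-q_h\|_0\le c\sigma\|z\|_X.$$

*Proof.* By (2.9) and the two lemmas, $A_{0,h}$ is coercive with constant $1/8$, and $\gamma_h,\beta_h$ are bounded. For $v\in V_h$,
$$\langle A_{0,h}(p_h-I_hp),v\rangle=\langle(\gamma_h-\gamma)w,v\rangle+\langle A_0(p-I_hp),v\rangle+\langle(A_0-A_{0,h})I_hp,v\rangle.$$
This is at most $c\sigma\|w\|_X\|v\|_0$ in modulus, which gives the first estimate. The second is proved in the same way. ∎

The weak error is smaller. The terms of size $\epsilon$, which come from the normals, cancel.

**Theorem 3.5 (Weaker norm).** We have $\|W_h-W\|_{X\to X'}\le c\theta$. Moreover, let $p,q$ solve Problem 3.1 and set $U=w-G_0*\beta'p$. If $z=G_0*\gamma'q$ in $\mathcal N_a^-$, then
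$$\Big|\langle(W_h-W)w,z\rangle-\int_\Sigma g\,q\,\partial_n^+U\Big|\le c\big(\mathsf h^{2m+2}+\kappa+k^{-1/2}\delta\big)\|w\|_X\|z\|_X. \tag{3.2}$$

*Proof.* We normalize $\|w\|_X=\|z\|_X=1$.

*Step 1: reduction to smooth densities.* Let
$$\mathcal J(p_1,q_1)=\langle\tilde\gamma w,q_1\rangle+\langle p_1,\tilde\beta z\rangle-\langle\tilde A_0p_1,q_1\rangle,$$
and let $\mathcal J_h$ be the same expression with $\gamma_h,\beta_h,A_{0,h}$. The discrete equations give
$$\langle W_hw,z\rangle=\mathcal J_h(I_hp,I_hq)+\langle A_{0,h}(p_h-I_hp),q_h-I_hq\rangle=\mathcal J(I_hp,I_hq)+O(\kappa+\sigma^2),$$
by Lemma 3.3 and Theorem 3.4. By Lemma 3.2, the residuals $\tilde\gamma w-\tilde A_0p$ and $\tilde\beta z-\tilde A_0'q$ are $O(\epsilon)$ in the norm dual to $\|\cdot\|_*$. Expanding $\mathcal J$ about $(p,q)$ therefore gives
$$\mathcal J(I_hp,I_hq)=\mathcal J(p,q)+O(\sigma^2),\qquad\mathcal J(\tilde p,q)=\mathcal J(p,q)+O(\epsilon\delta),$$
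where $\tilde p=e^{i\eta g}p$. Hence
$$\langle W_hw,z\rangle=\mathcal J(\tilde p,q)+O(\mathsf h^{2m+2}+\kappa+\epsilon^2). \tag{3.3}$$

*Step 2: Green's identity between the surfaces.* Let $P(x,t)=e^{i\eta t}p(x)$. Then $P=p$ and $\beta P=0$ on $\Sigma$, while $P=\tilde p$ on $\Sigma_h$. Let $\mathsf s$ be the indicator function of the interior of $\Sigma_h$ minus that of $\Omega^-$. It is supported in the shell $|t|\le|g(x)|$. Green's second identity gives
$$\tilde\beta'\tilde p-\beta'p=(\Delta+1)(\mathsf sP)+\zeta,\qquad\zeta=e\,d\Sigma_h-\mathsf s\,(\Delta+1)P, \tag{3.4}$$
where $e=(\partial_{n_h}-i\eta)P$ on $\Sigma_h$. By Lemma B.1(i),
$$e=-\nabla g\cdot\nabla p+O(\epsilon^2)(|p|+|\nabla p|).$$

The jump relations and $A_0p=\gamma w$ show that $U^+=0$, $U^-=p$, and $\partial_n^-U=\partial_n^+U+i\eta p$ on $\Sigma$. Thus $U^\sharp=U-\mathbf 1_{\Omega^-}P$ has matching Cauchy data $(0,\partial_n^+U)$ on the two sides of $\Sigma$. By (F3), $\|U^\sharp\|_{H^2(\mathcal N_a)}\le c$. By (3.4) and (2.8),
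$$w-G_0*\tilde\beta'\tilde p=U+\mathsf sP-\phi*(\mathsf sP)-G_0*\zeta.$$
Outside $\Sigma_h$, we have $U+\mathsf sP=U^\sharp$. At points interior to an element, the exterior trace of the left side, multiplied by $J$, is $\tilde\gamma w-\tilde A_0\tilde p$. Since $\langle Ww,z\rangle=\langle\beta'p,z\rangle$, a second use of (3.4) gives
$$\mathcal J(\tilde p,q)-\langle Ww,z\rangle=\int_{\Sigma_h}qU^\sharp+\int\mathsf sP\big[(\Delta+1)z-\phi*\tilde\gamma'q\big]+\langle\zeta,z-G_0*\tilde\gamma'q\rangle. \tag{3.5}$$

*Step 3: the three terms.* By Taylor's formula in $t$, the first term of (3.5) is $\int_\Sigma gq\,\partial_n^+U+O(\delta^{3/2})$.

Let $\omega=(\Delta+1)z-\phi*\gamma'q$, so that $\|\omega\|_{H^1(\mathcal N_a)}\le c$. The second term is $\int\mathsf sP\omega+O(\delta^2)$. Its modulus is therefore at most $c\delta\|\gamma\omega\|_0+c\delta^{3/2}$.

For the third term, let $v\in H^1(\Sigma)$ be the trace of $z-G_0*\gamma'q$, extended constantly along normals. If $x_t=x+tn(x)$ lies in the shell and $y\in\Sigma$, then $|x_t-y_h|\ge r/2$ and $\big||x_t-y_h|-r\big|\le c\delta$. Hence
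$$|G_0(x_t-y_h)-G_0(x-y)|\le c\min(r^{-1},\delta r^{-2})\mathbf 1_{r<2a}\le c\,\delta^{1/2}r^{-3/2}\mathbf 1_{r<2a}.$$
By the Schur test, the supremum of $|z-G_0*\tilde\gamma'q-v|$ along each normal segment of the shell has $L^2(\Sigma)$-norm at most $c\delta^{1/2}$. The mass of $\zeta$ on these segments has $L^2(\Sigma)$-norm at most $c\epsilon$. So the third term is $\langle\zeta,v\rangle+O(\epsilon\delta^{1/2})$. Since $g$ is Lipschitz, we may integrate by parts:
$$\langle\zeta,v\rangle=\int_\Sigma g\operatorname{div}_\Sigma(v\nabla p)-\int\mathsf s\,v\,(\Delta+1)P+O(\epsilon^2)=O(\delta\|v\|_1+\epsilon^2).$$

Together with (3.3) and (2.7), these estimates bound the left side of (3.2) by
$$c\big(\mathsf h^{2m+2}+\kappa+k^{-1/2}\delta\big)+c\delta\big(\|v\|_1+\|\gamma\omega\|_0\big).$$
In general, $\|v\|_1+\|\gamma\omega\|_0+\|\partial_n^+U\|_0\le c$, which gives $\|W_h-W\|\le c\theta$. If $z=G_0*\gamma'q$ in $\mathcal N_a^-$, then $v=0$, and $\omega=0$ in $\mathcal N_a^-$. This gives (3.2). ∎

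## 4. Convergence rates for the Helmholtz equation

### 4.1. Estimates near the boundary

**Lemma 4.1 (One-sided estimate).** Let $v\in L^2(\mathcal N_{r_0k})$ vanish on one side of $\Sigma$. Suppose that $-(\Delta+1)v=\mu$ in $\mathcal N_{r_0k}$, with $\mu\in H^{-2}(\mathbb R^3)$. Then
$$\|v\|_{L^2(\mathcal N_{2a})}\le c\big(\|\mu\|_{H^{-2}}+k^{-1}\|v\|_{L^2(\mathcal N_{r_0k})}\big). \tag{4.1}$$
If $v=G*\mu$ with $\mu$ supported in $\overline{\mathcal N_{2a}}$, the last term may be omitted.

*Proof.* Say $v=0$ for $t<0$; the other case is symmetric. Let $\varphi\in L^2$ be supported in $0<t<2a$. Expand $\varphi=\sum\varphi_j(t)e_j(x)$ in orthonormal eigenfunctions, $-\Delta_\Sigma e_j=\lambda_je_j$. We construct solutions of $-Z_j''+(\lambda_j-1)Z_j=\varphi_j$ on $t>0$ as follows.

- If $\lambda_j\le2$, take the solution that vanishes for $t\ge2a$. Multiply it by a fixed cutoff that equals $1$ for $t\ge0$ and $0$ for $t\le-a$.
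- If $\lambda_j>2$, define $Z_j$ by its Fourier transform, $\hat Z_j(\xi)=\hat\varphi_j(\xi)/(\xi^2+\lambda_j-1)$. The denominator is at least $(1+\xi^2+\lambda_j)/3$.

Let $Z=\sum Z_je_j$. We use Gronwall's inequality in the first case, and Plancherel's theorem for $\hat Z_j$ and $\partial_\xi\hat Z_j$ in the second. This gives
$$\|Z\|_{H^2(\Sigma\times\mathbb R)}+\|tZ\|_{H^2(\Sigma\times\mathbb R)}\le c\|\varphi\|_{L^2}.$$

In $\mathcal N_{r_0k}$, the operator $\Delta-\partial_t^2-\Delta_\Sigma$ has order two and coefficients bounded by $c(1+|t|)/k$. The derivatives of $\psi(t/(r_0k))$ are $O(1/k)$. Therefore $Y=\psi(t/(r_0k))Z$ satisfies
$$-(\Delta+1)Y=\varphi+\varphi_*\ \text{ for }t>0,\qquad\|Y\|_{H^2(\mathbb R^3)}+k\|\varphi_*\|_{L^2}\le c\|\varphi\|_{L^2}.$$
Thus $\int v\varphi=\langle\mu,Y\rangle-\int v\varphi_*$, and (4.1) follows by duality. The last statement follows from (F1). ∎

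Let $v$ be smooth up to $\Sigma$ in $\Omega^+$ or $\Omega^-$, and radiating in the first case. Suppose that $-(\Delta+1)v=f$ there, with $f$ supported in $\overline{\mathcal N_{2a}}$. By Green's representation formula, the extension of $v$ by zero is $G*\mu$, where $\mu$ is made of $f$ and the Cauchy data of $v$. The trace theorem and Lemma 4.1 then give
$$\|v\|_{L^2(\mathcal N_{2a}^\pm)}\le c\big(\|f\|_{L^2}+\|v\|_0+\|\partial_nv\|_{-1}\big). \tag{4.2}$$

**Lemma 4.2 (Exterior problem).** For such a function $v$ in $\Omega^+$,
$$\|\partial_nv\|_{-1}+\|v\|_{L^2(\mathcal N_{2a}^+)}\le c\rho\big(\|f\|_{L^2}+\|v\|_0\big).$$

*Proof.* For smooth $b$, (4.2) gives $\|u_b\|_{L^2(\mathcal N_{2a}^+)}\le c\rho\|b\|_1$. Green's identity gives $\langle\partial_nv,b\rangle=\langle v,\Lambda b\rangle+\int_{\Omega^+}fu_b$. This bounds $\|\partial_nv\|_{-1}$, and (4.2) bounds the other term. ∎

**Theorem 4.3 (Solution operator near the boundary).** For every integer $s\ge2$ in the definition of $X$, we have $\|T\|_{X'\to X}\le c\rho$. Moreover,
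$$\|T'\mu\|_X\le c\big(\|\mu\|_{X'}+\|A_0'^{-1}\beta T'\mu\|_0\big). \tag{4.3}$$

*Proof.* Let $\|\mu\|_{X'}=1$. The function $f=\phi*\mu$ is smooth and supported in $\overline{\mathcal N_{2a}}$, and $\|f\|_{H^s}\le c$. Set
$$q_*=A'^{-1}\beta R\mu,\qquad v=G*f-\mathcal Sq_*.$$
Then $T'\mu=R\mu-R\gamma'q_*$, so $A_0'q_*=\beta T'\mu$. By (2.8), $T'\mu=G_0*f+\phi*v$. Since $G_0\in L^1$,
$$\|T'\mu\|_X\le c\big(1+\|v\|_{L^2(\mathcal N_{2a})}\big).$$

The equation for $q_*$ says that $\partial_n^-v=i\eta v$ on $\Sigma$. The imaginary part of Green's first identity in $\Omega^-$, followed by (4.2), gives
$$\eta\|v\|_0^2\le\|f\|_{L^2}\|v\|_{L^2(\mathcal N_{2a}^-)}\le c(1+\|v\|_0).$$
Hence $\|v\|_0+\|\partial_n^-v\|_0+\|v\|_{L^2(\mathcal N_{2a}^-)}\le c$.

The function $v$ is continuous across $\Sigma$. So Lemma 4.2 gives $\|v\|_{L^2(\mathcal N_{2a}^+)}\le c\rho$, which proves the first claim. Since $\partial_n^+v=\partial_n^-v+q_*$, (4.2) also gives $\|v\|_{L^2(\mathcal N_{2a}^+)}\le c(1+\|q_*\|_0)$, which proves (4.3). ∎

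In particular, $A^{-1}=A_0^{-1}-A_0^{-1}\gamma T\beta'A_0^{-1}$ has norm at most $c\rho$.

Let $F$ be an incident field, and let $p$ and $q\ne0$ solve Problem 2.2. We set
$$w=F-R\beta'p,\qquad z=F-R\gamma'q,\qquad C_F=\|z\|_X/\|q\|_0.$$
The function $z$ is a smoothed version of the total field near $\Sigma$.

**Lemma 4.4 (Incident fields).** We have $\|p\|_0\le c\|q\|_0$ and $\|w\|_X\le c\|z\|_X$. For plane waves, and for point sources at distance at least $2r_0$ from $\Gamma$, we have $C_F\le c$.

*Proof.* By (2.2), $y=G*(\gamma'q-\beta'p)$ vanishes in $\Omega^+$. The jump relations give $y^-=p$ and $\partial_n^-y=q+i\eta p$. Green's identity in $\Omega^-$ gives $\operatorname{Im}\langle q+i\eta p,\bar p\rangle=0$, so $\eta\|p\|_0\le\|q\|_0$. Since $w-z=\phi*y$, Lemma 4.1 gives $\|w-z\|_X\le c\|q\|_0$. Finally, $\|q\|_0\le c\|z\|_X$ because $A_0'q=\beta z$.

A plane wave, or such a point source, solves the Helmholtz equation in $\mathcal N_{r_0k}$ and satisfies $\|F\|_{L^2(\mathcal N_{r_0k})}\le c\|F\|_{L^2(\Omega^-)}$. The function $v=F-\mathcal Sq$ vanishes in $\Omega^-$. Hence (F1) gives $\|v\|_{L^2(\mathcal N_{r_0k})}\le ck\|q\|_0$. Then (4.1), with $\mu=-\gamma'q$, gives $\|v\|_{L^2(\mathcal N_{2a})}\le c\|q\|_0$. By (2.8), $F=\phi*F$ in $\mathcal N_a$. So $z=\phi*v$, and $\|z\|_X\le c\|q\|_0$. ∎

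### 4.2. Galerkin methods

**Theorem 4.5 (Intrinsic norm).** Let $\Omega$ be any smooth obstacle and $k\ge k_0$. If $\rho\theta\le c_0$, then $A_h$ is invertible and $\|A_h^{-1}\|_{L^2\to L^2}\le c\rho$. For every incident field, the solutions of Problems 2.2 and 2.3 satisfy
$$\|p-p_h\|_0+\|q-q_h\|_0\le c\,C_F\big((kh)^{m+1}+h^\ell+\rho\theta\big)\|q\|_0.$$

*Proof.* Since $\rho\ge1$, the numbers $\mathsf h$ and $\kappa$ are small, and Section 3 applies. Theorems 3.5 and 4.3 give $\|T\|\,\|W_h-W\|\le c\rho\theta\le1/2$. Lemma A.1 gives the bound on $A_h^{-1}$, together with $\|w_h\|_X\le2\|w\|_X$ and $\|w-w_h\|_X\le c\rho\theta\|w\|_X$. Now
$$p-p_h=A_0^{-1}\gamma(w-w_h)+(A_0^{-1}\gamma-A_{0,h}^{-1}\gamma_h)w_h,$$
so $\|p-p_h\|_0\le c(\rho\theta+\sigma)\|w\|_X$ by Theorem 3.4. The transposed argument gives $\|q-q_h\|_0\le c(\rho\theta+\sigma)\|z\|_X$. We conclude with Lemma 4.4 and $\kappa\le\rho\theta$. ∎

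The far-field pattern is defined by $u(x)\sim u^\infty(x/|x|)e^{ik|x|}/|x|$ as $|x|\to\infty$.

**Theorem 4.6 (Far field and pointwise evaluation).** If $\rho\theta\le c_0$, then
$$\|u^\infty-u_h^\infty\|_{L^2(\mathbb S^2)}\le c\,C_F\rho^{1/2}\theta\|q\|_0,\qquad|u(x)-u_h(x)|\le c\,C_Fk\rho\theta\|q\|_0,$$
for all exterior points $x$ with $\operatorname{dist}(x,\Gamma)\ge2r_0$.

*Proof.* Let $\mu=(W_h-W)w_h$, so that $\|\mu\|_{X'}\le c\theta\|z\|_X$. By Lemma A.1,
$$\beta_h'p_h-\beta'p=W_hw_h-Ww=\mu-WT\mu,\qquad WT\mu=\beta'A^{-1}\gamma R\mu.$$
Let $f=\phi*\mu$. Outside $\overline{\mathcal N_{2a}}$, the difference $u_h-u$ therefore equals $v=G*f-G*\beta'A^{-1}\gamma R\mu$. In $\Omega^+$, this function is radiating, has source $f$, and has zero trace. Green's identity and Lemma 4.2 give
$$\|v^\infty\|^2_{L^2(\mathbb S^2)}=-\operatorname{Im}\int_{\Omega^+}f\bar v\le c\rho\|\mu\|_{X'}^2.$$
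Both $v^\infty$ and $\|q\|_0$ scale by a factor $k$, so this is the first estimate.

Next, let $F_x$ be the point source at $x$, with associated functions $q_x$ and $z_x=(I-T'W')F_x$. Then
$$u_h(x)-u(x)=\langle\mu-WT\mu,F_x\rangle=\langle\mu,z_x\rangle.$$
Lemma 4.4 and (2.1) give $\|z_x\|_X\le c\|q_x\|_0\le c\rho$. It remains to use $\|q\|_{L^2(\Sigma)}=k\|q\|_{L^2(\Gamma)}$. ∎

**Corollary 4.7 (No pollution).** Let $\Omega$ be nontrapping, $m\ge0$, and $\ell\ge1$. Use exact integration or any method of Example 2.4. If $k\ge k_0$ and $kh\le c_0$, then $\|A_h^{-1}\|\le c$, and for plane waves
$$\frac{\|p-p_h\|_0+\|q-q_h\|_0}{\|q\|_0}+\|u^\infty-u_h^\infty\|_{L^2(\mathbb S^2)}\le c\,kh.$$
With exact integration, or in Example 2.4(a) with $\nu\ge2m+2$, the first term is at most $c((kh)^{m+1}+h^\ell)$ and the second is at most $c((kh)^{2m+2}+kh^{\ell+1})$.

*Proof.* We have $\rho\le c$ and $C_F\le c$, and $\|q\|_{L^2(\Gamma)}\le c$ by (2.1). So it only remains to check that $\|E_h\|\le c\mathsf h$ in Examples 2.4(b) and (c). This check does not use the nontrapping assumption.

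Each element belongs to boundedly many near pairs. By Lemmas B.1(iv) and B.2, the exact integral over a near pair is at most $c\mathsf h\|p\|_{L^2(\tau')}\|q\|_{L^2(\tau)}$. Its replacement obeys the same bound. Indeed, $|K_h|\le c/\mathsf h$ at separated nodes, and $|K_h|\le c/r$ if one of the two points is a collocation node. Finally, the rule used for the identity term is exact on $\mathbb P_m\times\mathbb P_m$, and $j_\tau$ is constant up to a factor $1+O(\mathsf h)$. The error in that term is therefore $O(\mathsf h)$. ∎

### 4.3. Collocation

With exact inner integrals, collocation has the full order of its basis functions.

**Theorem 4.8 (Intrinsic norm).** Let $\Omega$ be any smooth obstacle. Solve the indirect equation by the method of Example 2.4(c), with exact inner integrals. If $\rho((kh)^{m+1}+h^\ell)\le c_0$, then $\|A_h^{-1}\|\le c\rho$ and
$$\|p-p_h\|_0\le c\,C_F\,\rho\big((kh)^{m+1}+h^\ell\big)\|q\|_0.$$

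*Proof.* We have just seen that $\kappa\le c\mathsf h$, so $A_{0,h}$ is coercive. It is the collocation discretization of the short-range operator. Let $p,p_h$ solve Problem 3.1 with $\|w\|_X=1$. At a node $x$, the residual of $I_hp$ is
$$[w(x_h)-w(x)]+\tfrac12(p-I_hp)(x)+[K_{0,h}(p-JI_hp)](x)+[(K_0-K_{0,h})p](x).$$
We measure it in the nodal norm $(\sum_x\mathsf h^2|\cdot|^2)^{1/2}$.

A node is at distance at least $c^{-1}\mathsf h$ from all other elements. So $|K_{0,h}|\le c/r$ there, and the first three terms are $O(\mathsf h^{m+1}+\delta)$. For the same reason, the second case of (3.1) holds for all $r\le\mathsf h$, and $\mathcal R$ contributes $O(\epsilon)$. Moving $x$ within its element changes the truncated Riesz kernel by at most $c\mathsf h(\mathsf h+r)^{-3}+c\mathbf 1_{|r-2a|\le c\mathsf h}$, which passes the Schur test. The nodal norm of the Riesz term is therefore controlled by its $L^2$-norm and a further $O(\epsilon)$. So it too is $O(\epsilon)$.

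By coercivity, $\|p-p_h\|_0\le c(\mathsf h^{m+1}+\epsilon)$. Since $W_hw-Ww=\tilde\beta'(p_h-p)+(\tilde\beta-\beta)'p$, the same bound holds for $\|W_h-W\|$. The proof of Theorem 4.5 now applies, with $\mathsf h^{m+1}+\epsilon$ in place of both $\theta$ and $\sigma$. ∎

### 4.4. Sharpness of the geometric error

We call $\Gamma_h$ *one-sided* if $g$ does not change sign and its mean modulus on each element is at least $c^{-1}h^{\ell+1}$. Inscribed flat triangulations of surfaces with positive curvature are one-sided. So is, for every $\Gamma$ and $\ell$, the interpolant of a parallel surface at a distance equal to a large fixed multiple of $h^{\ell+1}$.

**Theorem 4.9 (Lower bound).** Let $\Omega$ be any smooth obstacle, and let $k\ge1/c_0$ and $\rho\ge1/c_0$. There is an incident field with $C_F\le c$ for which the following holds. If $\Gamma_h$ is one-sided, $kh\le c_0$, and $(kh)^{2m+2}+\kappa\le c_0kh^{\ell+1}$, then every solution $q_h$ of Problem 2.3 satisfies
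$$\|q-q_h\|_0\ge c^{-1}\min\big(1,\rho kh^{\ell+1}\big)\|q\|_0.$$

*Proof.* *Step 1: $\Lambda$ is large on smooth data.* For smooth $b$, let $y=R\beta'A^{-1}b=T\beta'A_0^{-1}b$. Then
$$u_b=G_0*\beta'A_0^{-1}(b-\gamma y)+y\quad\text{in }\mathcal N_a^+.$$
Hence $\Lambda=\Lambda_0+\Lambda_1$, with $\Lambda_0b=\partial_n^+(G_0*\beta'A_0^{-1}b)$ and $\Lambda_1b=\partial_ny-\Lambda_0\gamma y$. By (F3), and by Theorem 4.3 with $s$ large, we have for each $j\ge0$
$$\|\Lambda_0b\|_j\le c_j\|b\|_{j+1},\qquad\|\Lambda_1b\|_j\le c_j\rho\|b\|_0.$$

Since $\rho$ is large, there is a smooth $b_1$ with $\|b_1\|_1=1$ and $\|\Lambda_1b_1\|_0\ge\rho/2$. Set
$$b=\overline{\Lambda_1b_1}/\rho,\qquad q=\overline{\Lambda b}/\rho.$$
Then $\|b\|_j+\|q\|_j\le c_j$ for each $j$. By the symmetry of $\Lambda$,
$$\|\Lambda b\|_0\ge|\langle b,\Lambda b_1\rangle|\ge\rho/4-c\ge\rho/8,$$
so $\|q\|_0\ge1/8$. Since $\Sigma_h$ is one-sided and $\mathsf h$ is small,
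$$\Big|\int_\Sigma gq\,\Lambda b\Big|=\rho\int_\Sigma|g||q|^2\ge c^{-1}\rho\delta\big(\|q\|_0^2-c\mathsf h\|q\|_*\|\nabla q\|_*\big)\ge c^{-1}\rho\delta. \tag{4.4}$$

*Step 2: the incident field.* Extend $(G_0*\gamma'q)|_{\Omega^-}$ to a smooth function $z$ on $\mathbb R^3$, by Seeley's reflection in $t$ and a cutoff. By (F3), $\|z\|_X\le c$. Set $F=z+G_1*\gamma'q$. Then $F=\mathcal Sq$ in $\Omega^-$. So $F$ is an incident field whose direct density is $q$, and $C_F\le c$.

*Step 3: the discrete solution.* Let $e=\|q-q_h\|_0$. We may assume that $e\le1$. Set $z_h=F-R\gamma_h'q_h$. By Lemma A.1(i), $z-z_h=T'(W_h'-W')z_h$, and
$$A_0'^{-1}\beta(z-z_h)=q-q_h+(A_{0,h}'^{-1}\beta_h-A_0'^{-1}\beta)z_h.$$
By (4.3) and Theorems 3.4 and 3.5, $\|z-z_h\|_X\le c(e+\sigma\|z_h\|_X)$. Since $\sigma$ is small, this gives $\|z-z_h\|_X\le c(e+\sigma)$.

Let $B$ be the extension of $b$ that is constant along normals, and let $w=(I+RW)^{-1}B$. Then $\|w\|_X\le c\rho$. The function $U$ of Theorem 3.5 equals $B-u_b$ in $\mathcal N_a^+$, so $\partial_n^+U=-\Lambda b$. Using $B=w+RWw$ and $R(W_h'z_h-W'z)=z-z_h$, we find
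$$\langle q_h,\gamma_hB\rangle-\langle q,b\rangle=\langle W_h'z_h-W'z,B\rangle=\langle(W_h-W)w,z_h\rangle.$$
By Lemmas 3.2 and 3.3, the left side has modulus at most $c(e+\delta)$. On the right, we replace $z_h$ by $z$ and use $\theta\le2\delta$, (3.2), and (4.4). This gives
$$c(e+\delta)\ge\rho\delta\big(c^{-1}-c(c_0+k^{-1/2}+\sigma+e)\big).$$
If $c_0$ is small, then either $e\ge c^{-1}$ or $\rho\delta\le c(e+\delta)$. In the second case, $\rho\delta\le ce$ because $\rho$ is large. Since $\|q\|_0\le c$, the theorem follows. ∎

## 5. Discussion

For smooth nontrapping sound-soft obstacles, neither the approximate surface nor fixed-order quadrature causes pollution. This proves what the experiments of [8] suggested. Under trapping, all three errors are amplified by at most the same factor $\rho$.

The estimates also indicate how to choose $\ell$. At a fixed number of elements per wavelength, the geometric term in $\theta$ has size $k^{-\ell}$, so it is harmless until $\rho$ reaches $k^\ell$. If $\ell\ge2m+1$, it is always dominated by the first term of (1.1).

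Some questions remain. Our pointwise bound carries a factor $k$, which the density and far-field bounds do not. The lower bound concerns the geometric term, the direct equation, and a worst-case incident field. It is compatible with the superconvergence seen in [8] for even $\ell$, which has been explained for surface finite elements on structured meshes [13]. Finally, Lemma A.1 is purely algebraic. It could be applied to sound-hard and Maxwell problems once analogues of Theorems 3.5 and 4.3 are proved, which we have not done here.

## Appendix A. Theoretical tools

### A.1. A Strang lemma without the continuity constant

**Lemma A.1.** Let $A$ and $A_h$ have the form (2.10), with $A$, $A_0$, and $A_{0,h}$ invertible. Let $W,W_h,T$ be given by (2.11). Then $(I+RW)^{-1}=I-TW$, and the following hold.

(i) Suppose that $F\in X$, $Ap=\gamma F$, and $A_hp_h=\gamma_hF$. Set $w=F-R\beta'p$ and $w_h=F-R\beta_h'p_h$. Then
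$$p=A_0^{-1}\gamma w,\qquad p_h=A_{0,h}^{-1}\gamma_hw_h,\qquad w=(I-TW)F,\qquad w-w_h=T(W_h-W)w_h.$$

(ii) If $\|T\|\,\|W_h-W\|\le1/2$, then $A_h$ is invertible, $\|w_h\|_X\le2\|w\|_X$, and
$$\|A_h^{-1}\|\le\|A_{0,h}^{-1}\|+2\|T\|\,\|A_{0,h}^{-1}\|^2\|\gamma_h\|\,\|\beta_h\|.$$

The same statements hold for the transposed equations, with $\gamma$ and $\beta$ exchanged.

*Proof.* Using $\gamma R\beta'=A-A_0$, one checks by multiplication that $I-R\beta'A^{-1}\gamma$ is the inverse of $I+RW$. Hence $T=(I+RW)^{-1}R$ and $(I+RW)^{-1}=I-TW$.

The formulas for $p$ and $p_h$ restate (2.10). They imply that $(I+RW)w=F=(I+RW_h)w_h$. Therefore $(I+RW)(w-w_h)=R(W_h-W)w_h$, which proves (i).

In (ii), the operator $T_h=(I+T(W_h-W))^{-1}T$ has norm at most $2\|T\|$ and satisfies $(I+RW_h)T_h=R$. It follows that $A_{0,h}^{-1}-A_{0,h}^{-1}\gamma_hT_h\beta_h'A_{0,h}^{-1}$ is a right inverse of $A_h$. It is the inverse, since $V_h$ has finite dimension. The bound on $w_h$ follows from (i). ∎

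### A.2. Classical results

**(F1)** For $\chi\in C_c^\infty(\mathbb R^3)$, the outgoing free resolvent $R_0(k)$ satisfies $\|\chi R_0(k)\chi\|_{L^2\to H^j}\le ck^{j-1}$ for $j=0,1,2$ and $k\ge k_0$ [6, Thm. 3.1]. After rescaling and transposing, this reads
$$\|G*\mu\|_{L^2(\mathcal B)}\le ck\|\mu\|_{H^{-2}(\mathbb R^3)}$$
for $\mu$ supported in a ball $\mathcal B$ of radius at most $ck$.

**(F2)** The truncated Riesz transforms $f\mapsto\int_{|x-y|>t}(x-y)|x-y|^{-3}f(y)\,d\Gamma(y)$ are bounded on $L^2(\Gamma)$, uniformly in $t>0$. This holds even for Lipschitz surfaces [4]. The bound is invariant under dilations, so it holds on $\Sigma$ with the same constant.

**(F3)** For every integer $j\ge0$,
$$\|K_0p\|_{j+1}+\|K_0'p\|_{j+1}+\|\gamma(G_0*\gamma'p)\|_{j+1}\le c_j\|p\|_j,$$
$$\|G_0*\gamma'p\|_{H^j(\Omega^\pm)}+\|G_0*\beta'p\|_{H^j(\Omega^\pm)}\le c_j\|p\|_j,\qquad\|\partial_n^+(G_0*\beta'p)\|_j\le c_j\|p\|_{j+1}.$$
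These are the local mapping properties of layer potentials on smooth surfaces [14, 18]. Their constants involve finitely many derivatives of a local graph representation. They are uniform in $k$ for the following reason. In every ball of radius $8a$ centered on $\Sigma$, the surface is a graph whose derivatives are bounded independently of $k$. The kernel $G_0$ is supported in $|x|<a$ and differs from $G$ by a fixed smooth function. So the local estimates can be summed over a partition of unity at scale $a$.

By (2.9) and induction on $j$ in the identity $p=2(A_0p-K_0p)$, the operators $A_0^{-1}$ and $A_0'^{-1}$ are bounded on each $H^j(\Sigma)$, uniformly in $k$.

## Appendix B. Geometric estimates and approximation properties

We use the rescaled variables and the notation $r,r_h,N,N_h$ from the proof of Lemma 3.2.

### B.1. Geometric estimates

**Lemma B.1.** For $\mathsf h\le c_0$ and $x,y\in\Sigma$ with $r\le1$, the following hold.

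(i) $|J-1|\le c\delta$ and $n_h=n-\nabla g+O(\epsilon^2)$.

(ii) $r_h\ge r/2$ and $|r_h-r|\le c\epsilon r$.

(iii) $N_h-N=(x-y)\cdot(n_h-n)(y)+O(\delta)$ and $|N_h-N|\le c\epsilon r$. If $x$ and $y$ lie in the same element, then $|N_h-N|\le c\epsilon r^2/\mathsf h$.

(iv) $|K_h|+|K_{0,h}|\le c/r$ if $x$ and $y$ lie in the same element or $r\ge c^{-1}\mathsf h$. In all cases, $|K_h|\le c(\mathsf h+r)/r^2$.

(v) If $r\ge c^{-1}\mathsf h$, then $|\partial^\alpha(j_\tau j_{\tau'}K_{0,h})|\le c\,\mathsf h^4r^{-1}(\mathsf h/r)^{|\alpha|}$, where the derivatives are taken in the reference coordinates of either element.

*Proof.* Let $M=I+g\nabla_\Sigma n=I+O(\delta)$ on the tangent plane. Then $J=\det M\,(1+|M^{-1}\nabla g|^2)^{1/2}$, and $n_h$ is parallel to $n-M^{-1}\nabla g$. With (2.7), this gives (i).

The map $gn$ is $c\epsilon$-Lipschitz, and the projection onto $\Sigma$ is $2$-Lipschitz in $\mathcal N_{r_0k}$. This gives (ii).

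The first two claims in (iii) follow from
$$N_h-N=(x-y)\cdot(n_h-n)(y)+[g(x)n(x)-g(y)n(y)]\cdot n_h(y).$$
Within an element, $N$ and $N_h$ both vanish to second order at $x=y$. The second derivatives of this expression in the reference coordinates of $x$ are $O(\epsilon\mathsf h)$. Taylor's formula and (2.3) give the third claim.

Part (iv) follows from (iii), $|N|\le cr^2$, and $\epsilon\le c\mathsf h$.

For (v), (2.3) gives $|\partial^\alpha n_h|\le c\mathsf h^{|\alpha|}$, $|\partial^\alpha j_\tau|\le c\mathsf h^{2+|\alpha|}$, and $|\partial^\alpha r_h|\le cr(\mathsf h/r)^{|\alpha|}$. The first derivatives of $N_h$ are $\partial\chi_\tau\cdot(n_h(y)-n_h(x))$ and $(x_h-y_h)\cdot\partial n_h$, and both are $O(\mathsf hr)$. The higher derivatives are $O(\mathsf h^{|\alpha|})$. So $|\partial^\alpha N_h|\le cr^2(\mathsf h/r)^{|\alpha|}$ for all $\alpha$, and Leibniz's rule concludes the proof. ∎

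### B.2. Approximation properties

**Lemma B.2.** Let $\mathsf h\le c_0$, and let $\mathcal U_\tau$ be the $a/4$-neighborhood of $\tau$. Then
$$\|v_h\|_*\le c\|v_h\|_0\ \ (v_h\in V_h),\qquad\|v\|_*\le c\|v\|_2,\qquad\|v-I_hv\|_*\le c\mathsf h^{m+1}\|v\|_{m+3},$$
$$\sum_\tau\mathsf h^2\|w\|^2_{C^j(\mathcal U_\tau)}\le c\|w\|^2_{H^{j+2}(\mathcal N_a)},\qquad\int_\tau\int_{y\notin\tau,\ r\le c\mathsf h}\frac{dy\,dx}{r^2}\le c\mathsf h^2.$$

*Proof.* The first bound is the equivalence of norms on $\mathbb P_m$. Each ball of radius $a$ meets $O(\mathsf h^{-2})$ elements. So the next three bounds follow from the Sobolev embedding on such balls, together with Taylor's formula on $\hat\tau$ for $I_h$. In the last bound, the inner integral is at most $c\log(c\mathsf h/\operatorname{dist}(x,\partial\tau))$, whose mean over $\tau$ is bounded. ∎

## References

[1] D. Baskin, E. A. Spence, and J. Wunsch, *Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations*, SIAM J. Math. Anal., 48 (2016), pp. 229–267.

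[2] S. N. Chandler-Wilde, I. G. Graham, S. Langdon, and E. A. Spence, *Numerical-asymptotic boundary integral methods in high-frequency acoustic scattering*, Acta Numer., 21 (2012), pp. 89–305.

[3] T. Chaumont-Frelet and E. A. Spence, *The geometric error is less than the pollution error when solving the high-frequency Helmholtz equation with high-order FEM on curved domains*, IMA J. Numer. Anal. (2025), arXiv:2401.16413.

[4] R. R. Coifman, A. McIntosh, and Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. of Math., 116 (1982), pp. 361–387.

[5] A. Demlow, *Higher-order finite element methods and pointwise error estimates for elliptic problems on surfaces*, SIAM J. Numer. Anal., 47 (2009), pp. 805–827.

[6] S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.

[7] P. P. Ewald, *Die Berechnung optischer und elektrostatischer Gitterpotentiale*, Ann. Phys., 369 (1921), pp. 253–287.

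[8] L. M. Faria, P. Marchand, and H. Montanelli, *Convergence rates of curved boundary element methods for the 3D Laplace and Helmholtz equations*, arXiv:2507.13955, 2025.

[9] J. Galkowski, E. H. Müller, and E. A. Spence, *Wavenumber-explicit analysis for the Helmholtz h-BEM: error estimates and iteration counts for the Dirichlet problem*, Numer. Math., 142 (2019), pp. 329–357.

[10] J. Galkowski, M. Rachh, and E. A. Spence, *Helmholtz boundary integral methods and the pollution effect*, arXiv:2507.22797, 2025.

[11] J. Galkowski and E. A. Spence, *Does the Helmholtz boundary element method suffer from the pollution effect?*, SIAM Rev., 65 (2023), pp. 806–828.

[12] I. G. Graham, M. Löhndorf, J. M. Melenk, and E. A. Spence, *When is the error in the h-BEM for solving the Helmholtz equation bounded independently of k?*, BIT, 55 (2015), pp. 171–214.

[13] H. Hardering, S. Praetorius, and G. Zavalani, *Odd behaviour of even geometries: an explanation for superconvergent geometric consistency errors*, arXiv:2607.29466, 2026.

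[14] G. C. Hsiao and W. L. Wendland, *Boundary Integral Equations*, Springer, 2008.

[15] A. Kirsch, *The domain derivative and two applications in inverse scattering theory*, Inverse Problems, 9 (1993), pp. 81–96.

[16] M. Löhndorf and J. M. Melenk, *Wavenumber-explicit hp-BEM for high frequency scattering*, SIAM J. Numer. Anal., 49 (2011), pp. 2340–2363.

[17] S. Marburg, *Six boundary elements per wavelength: is that enough?*, J. Comput. Acoust., 10 (2002), pp. 25–51.

[18] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[19] J. M. Melenk and S. Sauter, *Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions*, Math. Comp., 79 (2010), pp. 1871–1914.

[20] J.-C. Nédélec, *Curved finite element methods for the solution of singular integral equations on surfaces in $\mathbb R^3$*, Comput. Methods Appl. Mech. Engrg., 8 (1976), pp. 61–80.

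[21] S. A. Sauter and C. Schwab, *Boundary Element Methods*, Springer, 2011.
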